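# Bend and Break in Any Dimension

Claude

*Autonomous unpublished manuscript*

This paper determines how far a smooth subvariety of complex projective space can move before it must become singular. Let $D(m,n)$ be the largest dimension of a complete family of smooth, connected, nonlinear $m$-folds in $\mathbb P^n$, and let $c=n-m$ be the codimension. No assumption is made on the degree or on the abstract type of the members. We show that such a family never sweeps out $\mathbb P^n$, that $D(m,n)=c-1$ for $c\le 5$, and that for $n\ge 3m$

$$
D(m,n)=\begin{cases}(m+1)(M-m), & n=2M,\\[2pt] \max\{(m+1)(M-m)+1,\ \ m(M-m+1)\}, & n=2M+1.\end{cases}
$$

In particular $D(m,n)$ is determined for surfaces and threefolds in every projective space. For $6\le c<2m$ we obtain in general only the bounds $c-1\le D(m,n)\le c-1+(c-3)^2/8$.

A few words on earlier work. The model is Mori's bend-and-break lemma [M], by which a rational curve with enough parameters degenerates; Ran [R] turned this into a formula for counting rational curves. Complete families of smooth curves of positive genus were studied by Chang and Ran [CR1], [CR2], who proved the bound $n-2$. Rational curves were treated by DeLand [D], and sharply by Tseng [T]. Benoist [B1], [B2] studied the existence of complete families of space curves and of complete intersections. For hypersurfaces the discriminant shows that there are no nonconstant ones. I know of no earlier sharp bound for arbitrary subvarieties when both dimension and codimension exceed one. Note that the obvious extrapolation $c-1$ from curves and hypersurfaces is false: for large $n$ it is too small by a factor tending to $(m+1)/2$.

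The idea of playing the tangent directions of the members against the ambient space is that of [CR2]. For curves one can use the semipositivity of the relative cotangent bundle, or intersection theory on a ruled surface, and neither is available here. We use instead the second fundamental form, regarded as a vector-valued function of a point and a hyperplane. If the family were too large, completeness would force this function to satisfy Killing's equation, and this turns out to be impossible. The resulting inequality is Theorem 1, in Sect. 1; it reproves the bound $n-2$ for curves of all genera at once. Sect. 2 gives the extremal families, which come from Veronese and Segre varieties. In Sect. 3 we deduce the value of $D(m,n)$, using a fact on spaces of matrices proved in the Appendix.

## 1. General inequality

Write $\mathbb P^n=\mathbb P(V)$, the space of lines in $V=\mathbb C^{n+1}$, and consider a diagram

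$$
\begin{array}{ccc} X&\xrightarrow{\ f\ }&\mathbb P^n\\ {\scriptstyle\pi}\downarrow\ \ &&\\ B&&\end{array}\tag{1.1}
$$

It costs nothing to allow the members to cross themselves, so our standing hypothesis is the following.

$(*)$ $B$ is a complete irreducible variety of dimension $k$; $\pi$ is smooth and proper, with connected fibres $X_b$ of dimension $m\ge1$; $f$ is an immersion on every $X_b$; no subvariety of $\mathbb P^n$ equals $f(X_b)$ for infinitely many $b$; and the general $f(X_b)$ is not a linear space.

For $x\in X_b$ let $T_x\subset T_{f(x)}\mathbb P^n$ be the tangent space of $X_b$, and let $N_x=T_{f(x)}\mathbb P^n/T_x$.

We first note that the Gauss map $x\mapsto (f(x),T_x)$ is finite on $X$. Indeed, suppose it contracts a complete irreducible curve $\Gamma$. Choose affine coordinates in which $f(\Gamma)=0$ and the common tangent space is $\mathbb C^m\times0$. The family pulled back to $\Gamma$ has a tautological section, along which its projection to $\Gamma\times\mathbb C^m$ is étale. The last $c$ coordinates are therefore power series in the first $m$, with coefficients regular on $\Gamma$, hence constant. So the varieties $f(X_b)$, $b\in\pi(\Gamma)$, share an $m$-dimensional germ and coincide. As $\pi(\Gamma)$ is not a point, this contradicts $(*)$.

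From now on we use only the generic finiteness of the Gauss map. We may therefore pull back to a resolution of $B$ and assume $X$ smooth. Put

$$
\Sigma=f(X),\qquad \dim\Sigma=m+\delta .
$$

At a general $x\in X$ the differential of the Gauss map is injective. It identifies $\ker df_x$ with a subspace $A\subset \operatorname{Hom}(T_x,N_x)$, which records how the tangent space turns when the member moves through the fixed point $f(x)$. All these tangent spaces lie in $T_{f(x)}\Sigma$, so

$$
A\subset\operatorname{Hom}(T_x,\ T_{f(x)}\Sigma/T_x),\qquad \dim A=k-\delta .\tag{1.2}
$$

Define $h$ to be the rank, for general $v\in T_x$ and $\lambda\in N_x^*$, of

$$
A\longrightarrow N_x\oplus T_x^*,\qquad \varphi\mapsto(\varphi(v),\ \lambda\circ\varphi).\tag{1.3}
$$

**Theorem 1.** *For any family satisfying $(*)$ we have*

$$
\delta+h\le c-1.\tag{1.4}
$$

*In particular $f$ is not surjective.*

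*Proof.* Let $J$ be the closure of the set of flags $(f(x),\ell,H)$, where $\ell$ is a line and $H$ a hyperplane, both tangent to $X_b$ at $x$. It is the image of $\mathbb P(T)\times_X\mathbb P(N^*)$, which has dimension $k+m+(m-1)+(c-1)$. At a general point, the kernel of the differential of the map onto $J$ is identified with the kernel of (1.3), of dimension $k-\delta-h$. Hence

$$
\dim J=n+m-2+\delta+h ,\tag{1.5}
$$

and we must show $\dim J\le 2n-3$.

Let $\hat x\subset\hat T_x\subset V$ be the line over $f(x)$ and the $(m+1)$-dimensional tangent space to the cone over the branch of $X_b$ at $x$. Set

$$
P=\{(x,u,\lambda): x\in X,\ u\in\hat T_x,\ \lambda\in\hat T_x^{\perp}\},\qquad
Q=\{(u,\lambda)\in V\times V^*:\lambda(u)=0\}.
$$

Thus $P$ is a vector bundle over $X$, $Q$ is irreducible of dimension $2n+1$, and the projection $p:P\to Q$ is proper.

Given $(x,u,\lambda)\in P$, choose an arc $\xi(t)$ in the cone just mentioned, with $0\ne\xi(0)\in\hat x$ and $\xi'(0)=u$, and put

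$$
y(x,u,\lambda)=\lambda(\xi''(0))\,\xi(0)\in V .\tag{1.6}
$$

For given $\xi(0)$, the possible values of $\xi''(0)$ form a coset of $\hat T_x$. Replacing $\xi(t)$ by $s\,\xi(t/s)$ does not change (1.6). So $y$ is well defined. It is the second fundamental form, written as a morphism $P\to V$. It is linear in $\lambda$, and is a quadratic form in the class of $u$ modulo $\hat x$. It is not identically zero, because the general member is nonlinear.

The image $G\subset Q\times V$ of $(p,y)$ is both proper and affine over $Q$, hence finite over $Q$. The rational map

$$
G\dashrightarrow J,\qquad (u,\lambda,y)\mapsto\big([y],\ \mathbb P\langle u,y\rangle,\ [\lambda]\big)
$$

is dominant. Its fibres have dimension at least 3, since $u$ may move in a plane and $\lambda$ may be rescaled. Thus $\dim J+3\le\dim p(P)$, and it suffices to prove that *$p$ is not surjective*.

Suppose it is. Choose a general point $(x_0,u_0,\lambda_0)\in P$. There $p$ is a submersion, and $y$ is locally constant on its fibres since $G$ is finite over $Q$. So near this point $y=\eta\circ p$, where $\eta$ is a holomorphic $V$-valued function on a neighbourhood $U$ of $(u_0,\lambda_0)$ in $Q$. We shrink $U$ whenever necessary. The vectors $u$ and $\eta(u,\lambda)$ are independent, and for $(s,t)$ near $(1,0)$ we have

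$$
\eta(u,s\lambda)=s\,\eta(u,\lambda),\qquad \eta\big(su+t\,\eta(u,\lambda),\ \lambda\big)=s^2\,\eta(u,\lambda).\tag{1.7}
$$

We reach a contradiction in four steps.

*Step 1: modulo $u$, the function $\eta$ is linear and skew in $\lambda$.* Fix $(u,\lambda)\in U$ and $\mu\in u^\perp$ independent of $\lambda$. Consider the complete algebraic set

$$
Z=\{(x,[s_0:s_1])\in X\times\mathbb P^1:\ (x,\ u,\ s_0\lambda+s_1\mu)\in P\}.
$$

On it, $y=y(x,u,s_0\lambda+s_1\mu)$ is homogeneous of degree one in $(s_0,s_1)$. As $y\in\hat x$, it satisfies $s_0\lambda(y)+s_1\mu(y)=0$. Therefore

$$
\mu(y)/s_0=-\lambda(y)/s_1
$$

is a regular function on all of $Z$, and takes only finitely many values. It follows that $\mu(\eta(u,\lambda+s\mu))$ is independent of $s$ for small $s$.

Now regard $\lambda\mapsto\eta(u,\lambda)\bmod u$ as a map from an open subset of $u^\perp$ to $V/\mathbb Cu=(u^\perp)^*$. We have just shown that its derivative is everywhere skew-symmetric; this is Killing's equation. Its second derivative is then a trilinear form symmetric in the first two arguments and skew in the last two, and so vanishes. By homogeneity,

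$$
\eta(u,\lambda)\equiv w_u(\lambda)\pmod u\tag{1.8}
$$

for a nonzero skew linear map $w_u:u^\perp\to V/\mathbb Cu$, holomorphic in $u$. After a small move of the base point, $w_u$ has constant rank $r$. Let $\Lambda_u\subset V$ be the preimage of $\operatorname{im}w_u$. It has dimension $r+1$ and contains $u$ and $\eta(u,\lambda)$. By skewness, $\ker w_u=\Lambda_u^\perp$. Write $\Lambda=\Lambda_{u_0}$.

*Step 2: we have*

$$
\eta(u,\lambda+\mu)=\eta(u,\lambda)\quad\text{for small }\mu\in\Lambda_u^\perp,\tag{1.9}
$$

$$
\Lambda_u=\Lambda\quad\text{for }u\in\Lambda\text{ near }u_0.\tag{1.10}
$$

Fix $(u,\lambda)$ and put $z=\eta(u,\lambda)$. For small $\mu\in\Lambda_u^\perp$, (1.8) gives $\eta(u,\lambda+\mu)=z+g\,u$, where $g=g(\mu)$ is a scalar and $g(0)=0$. For small $t$ let

$$
u'=u+tz=(1-tg)\,u+t\,(z+gu).
$$

Both $\lambda$ and $\mu$ vanish on $u'$. By (1.7), applied at $(u,\lambda+\mu)$, we have $\eta(u',\lambda+\mu)=(1-tg)^2(z+gu)$. Taking the exterior product with $u'$ yields

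$$
u'\wedge w_{u'}(\lambda+\mu)=(1-t\,g(\mu))^3\ u\wedge z .\tag{1.11}
$$

The left side is affine-linear in $\mu$ for every small $t$. Hence $g$ and $g^2$ are both linear, so $g=0$. This is (1.9).

Now (1.11) says that $w_{u'}(\mu)=0$. Thus $\Lambda_u^\perp\subset\Lambda_{u'}^\perp$, and $\Lambda_{u'}=\Lambda_u$ because the rank is constant. Also $\Lambda_{su'}=\Lambda_{u'}$ by (1.7). By (1.7) and (1.8), the vectors $s(u_0+t\,\eta(u_0,\lambda))$ fill a nonempty open subset of $\Lambda$ inside a small ball around $u_0$. So (1.10) follows from the identity theorem.

*Step 3: $[u_0]\notin\Sigma$.* The total space of $\hat T$ maps properly onto $V$. Its fibre $\{x: u_0\in\hat T_x\}$ over the general point $u_0$ is smooth. Let $R$ be the connected component of this fibre containing $x_0$; it is irreducible. We claim

$$
[u_0]\notin f(R).\tag{1.12}
$$

Let $G_R\subset u_0^\perp\times V$ be the set of pairs $(\lambda,\ y(x,u_0,\lambda))$ with $x\in R$ and $\lambda\in\hat T_x^\perp$. It is closed, irreducible and finite over $u_0^\perp$. It contains the graph of $\eta(u_0,\cdot)$ near $\lambda_0$, which is therefore Zariski dense in it. By (1.8), $y\equiv w_{u_0}(\lambda)$ modulo $u_0$ on all of $G_R$. By (1.9), $G_R$ is invariant under small translations in $\Lambda^\perp\times0$, hence under all of them.

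Fix Hermitian norms. Compactness of $R$ gives $|y|\le C|\lambda|$ on $G_R$. By translation invariance,

$$
|y|\le C\operatorname{dist}(\lambda,\Lambda^\perp)\le C'\,|w_{u_0}(\lambda)|=C'\operatorname{dist}(y,\mathbb Cu_0).
$$

As $f(x)=[y]$ whenever $y\neq0$, a dense subset of $f(R)$ stays a fixed distance away from $[u_0]$. This proves (1.12).

Let $\hat T\to V'\to V$ be the Stein factorization. Then $V'$ is irreducible of dimension $n+1$, and $R$ is a fibre of the first map. If $\Sigma=\mathbb P^n$, the closed subvariety $\{(x,u):u\in\hat x\}$ of $\hat T$ maps onto $V$, hence onto $V'$, and so meets $R$. This contradicts (1.12). Thus $\Sigma\ne\mathbb P^n$, and the general point $[u_0]$ lies outside $\Sigma$.

*Step 4: conclusion.* Let $U_\Lambda=\{(u,\lambda)\in U:u\in\Lambda\}$. This is a submanifold, since $(u,\lambda)\mapsto u$ is a submersion on $U$. By (1.10), $\chi=[\eta]$ maps $U_\Lambda$ into $\Sigma\cap\mathbb P(\Lambda)$. By Step 3 this is a proper closed subset of $\mathbb P(\Lambda)=\mathbb P^r$, so $d\chi$ has rank at most $r-1$ on $U_\Lambda$.

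On the slice $u=u_0$, the composite of $\chi$ with projection from $[u_0]$ is $\lambda\mapsto[w_{u_0}(\lambda)]$, which already has rank $r-1$. So projection from $[u_0]$ is injective on the image of $d(\chi|_{U_\Lambda})$ at $(u_0,\lambda_0)$. In other words, *this image does not contain the direction at $f(x_0)$ pointing to $[u_0]$.*

We now exhibit that direction by moving along the member itself. Take an arc $\xi(t)$ as in (1.6) for $(x_0,u_0,\lambda_0)$. If $\mu$ vanishes on both $\Lambda$ and $\hat T_{x_0}$, then (1.9) and the linearity of $y$ give $y(x_0,u_0,\mu)=0$, that is, $\mu(\xi''(0))=0$. Hence $\xi''(0)\in\Lambda+\hat T_{x_0}$, and we may choose the arc so that $\xi''(0)\in\Lambda$.

Let $x(t)$ be the corresponding arc in the member, and extend $\lambda_0$ to a holomorphic $\lambda(t)\in\hat T_{x(t)}^\perp$. Then $(x(t),\xi'(t),\lambda(t))$ is an arc in $P$. Its image in $U$ is tangent to $U_\Lambda$ at $t=0$, because $\xi''(0)\in\Lambda$. The map $\chi$ sends this image to $[\xi(t)]$, whose velocity at $t=0$ is nonzero and points to $[\xi'(0)]=[u_0]$. This is the required contradiction. $\square$

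## 2. Examples

In the following families all members are embedded.

*(a) Sliding; hypersurfaces*

Identify $\mathbb P^n$ with the space of binary forms of degree $n$. Multiplication by a linear form $t\in\mathbb P^1$ is a linear embedding $j_t:\mathbb P^n\to\mathbb P^{n+1}$. A nonempty subvariety of $\mathbb P^{n+1}$ lies in the image of only finitely many $j_t$, since a form has finitely many linear factors. So a complete family $\{X_b\}$ in $\mathbb P^n$ yields a complete family $\{j_t(X_b)\}$ in $\mathbb P^{n+1}$ with one more parameter:

$$
D(m,n+1)\ge D(m,n)+1.\tag{2.a.1}
$$

(Similar devices appear in [D] and [B2, Prop. 2.1].) Starting from a single smooth quadric in $\mathbb P^{m+1}$, we get

$$
D(m,n)\ge c-1 .\tag{2.a.2}
$$

*(b) Veronese varieties*

Squaring binary forms of degree $M$ gives a morphism $\mathbb P^M\to\mathbb P^{2M}$. It is injective with injective differential, hence an embedding; this is the classical projection of the quadratic Veronese variety. Take $M=m+a$ with $a\ge1$. The images of the $m$-planes of $\mathbb P^M$ are smooth $m$-folds of degree $2^m$, parametrized by a Grassmannian. Here

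$$
c=2a+m,\qquad k=(m+1)a=c-1+(a-1)(m-1).\tag{2.b.1}
$$

For instance, the planes of $\mathbb P^4$ give a complete 6-dimensional family of Veronese surfaces in $\mathbb P^8$.

*(c) Segre varieties*

Let $m\ge2$ and $a\ge1$. In the Segre variety $\mathbb P^1\times\mathbb P^{m+a-1}\subset\mathbb P^{2m+2a-1}$ take the subvarieties $\mathbb P^1\times L$, where $L$ runs over all $(m-1)$-planes. Then

$$
c=2a+m-1,\qquad k=ma=c-1+(a-1)(m-2).\tag{2.c.1}
$$

*(d) Nondegenerate members*

For large $n$ the members above span small linear subspaces, but this has little effect on the answer. Let $M=\lfloor (n-1)/2\rfloor>m$. For large $d$, a general $(n+1)$-tuple of forms of degree $d$ embeds $\mathbb P^M$ in $\mathbb P^n$. The tuples that become linearly dependent on a given $m$-plane have codimension $\binom{m+d}{m}-n$, which for large $d$ exceeds the dimension of the Grassmannian of $m$-planes. We thus obtain a complete family of dimension $(m+1)(M-m)$, all of whose members span $\mathbb P^n$. By Theorem 2 below, for $n\ge4m$ this is within $m+1$ of $D(m,n)$. We do not determine the exact maximum for nondegenerate members.

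## 3. The maximal dimension

Call a pair of positive integers $(a,b)$ *admissible* if $b\le m$ and $2a+b\le c$. Let $e(m,c)$ be the largest value of $(a-1)(b-1)$ on admissible pairs, or $0$ if there are none.

**Theorem 2.** *Every family satisfying $(*)$ has*

$$
k\le c-1+e(m,c).\tag{3.1}
$$

*If $c\le5$ or $n\ge3m$, equality is attained by a family of smooth embedded subvarieties, and $D(m,n)$ has the value stated in the introduction.*

*Proof.* If $A=0$, then $k=\delta\le c-1$ by Theorem 1. Otherwise apply Proposition A of the Appendix to (1.2). It gives positive integers $a\le\delta$ and $b\le m$ with $\dim A\le ab$ and $h\ge a+b-1$. By Theorem 1,

$$
2a+b-1\le\delta+h\le c-1,
$$

so $(a,b)$ is admissible. Moreover

$$
k=\delta+\dim A\le c-1-h+ab\le c-1+(a-1)(b-1).
$$

This proves (3.1).

If $c\le5$ or $m=1$, every admissible pair has $a=1$ or $b=1$. Then $e(m,c)=0$, and (2.a.2) gives equality. For $m=1$ the value $n-2$ agrees with the formula of the introduction.

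Now let $m\ge2$ and $n\ge3m$, i.e. $c\ge2m$. Take an admissible pair with $b\le m-2$, and increase $a$ as far as possible. Then $2a\ge c-b-1\ge b+3$. The pair $(a-1,b+2)$ is again admissible, and passing to it changes $(a-1)(b-1)$ by $2a-b-3\ge0$. So the maximum is reached with $b=m$ or $b=m-1$. For these pairs, (2.b.1) and (2.c.1) give families in codimension $2a+b$. Sliding as in (2.a.1) brings them to codimension $c$ and dimension $c-1+(a-1)(b-1)$. Thus (3.1) is attained.

It remains to evaluate. If $n=2M$, the largest $a$ is $M-m$ for both values of $b$. The maximum is then at $b=m$ and gives $(m+1)(M-m)$. If $n=2M+1$, the two candidates are $(M-m,\,m)$ and $(M-m+1,\,m-1)$. They give $(m+1)(M-m)+1$ and $m(M-m+1)$. $\square$

For surfaces, for example, we obtain in all cases

$$
D(2,n)=\max\{\,n-3,\ \lfloor 3(n-4)/2\rfloor\,\}.\tag{3.2}
$$

An admissible pair satisfies $2(a-1)+(b-1)\le c-3$, so $e(m,c)\le(c-3)^2/8$. Hence $D(m,n)$ is bounded in terms of the codimension alone. The first value left open is $D(4,10)$, which is 5 or 6.

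In the language of bending and breaking, the results read as follows.

**Corollary.** *Let $Y$ be an irreducible closed subvariety of the Hilbert scheme of $\mathbb P^n$ whose general point is a smooth connected nonlinear $m$-fold. Let $\partial Y\subset Y$ be the locus of singular members.*

(i) *If the members of $Y$ cover $\mathbb P^n$, then $\partial Y\neq\emptyset$.*

(ii) *If $\dim Y\ge c+e(m,c)$, then $\partial Y$ is nonempty and has a component of codimension at most $c+e(m,c)$ in $Y$.*

*Proof.* Every member outside $\partial Y$ is smooth, connected and of degree at least 2. So (i) follows from Theorem 1. If (ii) failed, a general linear section of $Y$ of dimension $c+e(m,c)$ would miss $\partial Y$, contradicting (3.1). $\square$

## Appendix: Spaces of matrices

The following is an application of the standard degeneration to a Borel-fixed point.

**Proposition A.** *Let $T$ and $N$ be vector spaces of dimensions $m$ and $\delta$, and let $A\subset\operatorname{Hom}(T,N)$ be a nonzero subspace. Let $h(A)$ be the largest rank of $\varphi\mapsto(\varphi(v),\lambda\circ\varphi)$ on $A$, for $v\in T$ and $\lambda\in N^*$. Then there are integers $1\le a\le\delta$ and $1\le b\le m$ such that*

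$$
\dim A\le ab,\qquad h(A)\ge a+b-1 .
$$

*Proof.* On the Grassmannian of subspaces of $\operatorname{Hom}(T,N)$ of dimension $\dim A$, the function $h$ is lower semicontinuous and invariant under $GL(T)\times GL(N)$. By Borel's fixed point theorem, the orbit closure of $A$ contains a subspace $A_0$ fixed by a Borel subgroup, and $h(A_0)\le h(A)$.

The matrix units $E_{ij}$ have distinct weights for the maximal torus. So, in suitably ordered bases, $A_0$ is spanned by the $E_{ij}$ with $(i,j)$ in a Young diagram. Let $a$ be the length of its first column and $b$ that of its first row. The diagram has at most $ab$ boxes. Take for $v$ the first basis vector of $T$ and for $\lambda$ the first coordinate on $N$. Then $(\varphi(v),\lambda\circ\varphi)$ consists of the first column and the first row of $\varphi$, and this map has rank $a+b-1$ on $A_0$. $\square$
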